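\documentclass[10pt]{article}
\usepackage[textwidth=14cm,textheight=22cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Est}{E_{\mathrm{st}}}
\newcommand{\Hst}{H_{\mathrm{st}}}
\newcommand{\Ah}{\widehat{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
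\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Positivity of stringy E-polynomials of character varieties\\ of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a complex semisimple group with maximal torus $T$ and Weyl group $W$. The quotient $T^2/W$ is the normalization of the identity component of the $G$-character variety of an elliptic curve. Florentino, Gonz\'alez-Prieto and Zamora \cite{FGZ} conjectured that its stringy E-polynomial has non-negative coefficients. We prove this for every $G$.

We also determine when positivity comes from the vanishing of odd cohomology. For any even $r\geq 2$, the orbifold $T^r/W$ has no odd cohomology if and only if $-1\in W$. When $4$ divides $r$, this condition is equivalent to positivity. For $r=2$ and $-1\notin W$, positivity results from cancellations between different conjugacy classes of $W$.
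\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected complex semisimple group of rank $n$, with maximal torus $T$ and Weyl group $W$. For an even integer $r\geq 2$, consider the quotient
$$X_r(G)\coloneqq T^r/W$$
by the diagonal action. It is the normalization of the component of $\Hom(\Z^r,G)/\!/G$ containing the trivial representation, see \cite{Thaddeus}, \cite{Sikora}. The case $r=2$ is that of an elliptic curve.

For $w\in W$, let $C(w)$ be its centralizer and let $c(w)$ be the codimension in $T$ of the fixed locus $T^w$. The eigenvalues of $w$ are stable under complex conjugation, so the age of $w$ on $T^r$ is $rc(w)/2$. By a theorem of Batyrev \cite{Batyrev}, the \textit{stringy E-polynomial} of $X_r(G)$ is given by the orbifold formula
\begin{equation}\label{orbifold}
\Est(X_r(G),q)=\sum_{[w]}q^{\,rc(w)/2}\,E\big((T^w)^r/C(w),q\big).
\end{equation}
The sum runs over the conjugacy classes of $W$, and $E$ is the usual E-polynomial, normalized by $E(\C,q)=q$. The reader may take eq.~(\ref{orbifold}) as a definition.

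Replace in this formula each E-polynomial by the compactly supported mixed Hodge polynomial, and $q^{rc(w)/2}$ by $(qt^2)^{rc(w)/2}$. The result is the \textit{stringy mixed Hodge polynomial} $\Hst(X_r(G),q,t)$, whose value at $t=-1$ is $\Est(X_r(G),q)$.

\subsection{Review of the positivity problem}

Batyrev conjectured that the stringy Hodge numbers of a projective variety are non-negative whenever they are defined. The varieties $X_r(G)$ are affine, so his conjecture says nothing about them. Florentino, Gonz\'alez-Prieto and Zamora studied their stringy invariants and proposed the following analogue \cite[Conjecture 8.1]{FGZ}.

\begin{conjecture}\label{conj}
The polynomial $\Est(X_2(G),q)$ has non-negative coefficients.
\end{conjecture}

For a reductive group with infinite centre, the polynomial (\ref{orbifold}) vanishes at $q=1$. The question therefore concerns semisimple groups only.

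The same authors point out that positivity fails in general for large $r$. It does hold in two of their examples, because $\Hst$ is then a polynomial in $t^2$, see \cite[Lemma 8.2]{FGZ}. They suggest that this evenness may extend to other special orthogonal and exceptional groups, which would prove the conjecture for those groups.

The closest general result concerns $\GL_N$. Here eq.~(\ref{orbifold}) with $r=2$ is the formula of G\"ottsche and Soergel \cite{GS} for the Hilbert scheme of $N$ points on $(\C^*)^2$. Kassel and Reutenauer \cite{KR1}, \cite{KR2} showed that the quotient of this polynomial by $(q-1)^2$ has non-negative coefficients. We will use their theorem in type $A$.

\subsection{Overview of the paper}

There are two obstacles to a proof of Conjecture \ref{conj}.

The first is that $T^w$ is disconnected in general. Its components depend on the isogeny class of $G$, and $\Est$ is not multiplicative over the simple factors of $G$. In \S\ref{secsectors} we write $\Est(X_2(G),q)$ as a sum of products of Laurent polynomials attached to irreducible root systems. We call them \textit{sectors}, and we prove that each of them is non-negative.

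The second obstacle is odd cohomology. It is not enough that $W$ contains $-1$, since this element can move the components of $T^w$. In \S\ref{secreversals} we construct elements of $C(w)$ which invert the identity component of $T^w$ and preserve every component. They kill the odd cohomology in all sectors, apart from those of type $A$ and one sector in each of the types $D_{2k+1}$ and $E_6$.

In these remaining sectors, individual conjugacy classes do contribute negative terms. In \S\ref{secpositivity} we show that the other classes compensate them.

\subsection{Main results}

\subsubsection{The case of an elliptic curve}

Our main result is Conjecture \ref{conj}.

\begin{theorem}\label{mainA}
For every connected complex semisimple group $G$, the polynomial $\Est(X_2(G),q)$ has non-negative coefficients.
\end{theorem}

\begin{example}
For $G=\SL_3$, the three conjugacy classes of $S_3$ give
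$$\Est(X_r(G),q)=\frac{(q-1)^{2r}+3(q^2-1)^r+2(q^2+q+1)^r}{6}+q^{r/2}(q-1)^r+3^rq^r .$$
For $r=2$ this equals $q^4+q^3+8q^2+q+1$, although the second summand has a negative coefficient.

For even $r\geq 4$, the coefficient of $q^{2r-3}$ is $-\binom r3$ in the first summand and at most $1$ in the sum of the other two. Hence $r=2$ is the only even value for which Theorem \ref{mainA} can hold.
\end{example}

\subsubsection{Free abelian groups of higher rank}

Our second result answers the question about evenness.

\begin{theorem}\label{mainB}
Let $G$ be a connected complex semisimple group.
\begin{enumerate}
\item Suppose that $-1\in W$. For every even $r\geq 2$, the polynomial $\Hst(X_r(G),q,t)$ involves only even powers of $t$, and $\Est(X_r(G),q)$ has non-negative coefficients.
\item Suppose that $-1\notin W$. For every even $r\geq 2$, the polynomial $\Hst(X_r(G),q,t)$ involves an odd power of $t$. Moreover, $\Est(X_r(G),q)$ has a negative coefficient whenever $4$ divides $r$, and whenever $r$ is large enough.
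\end{enumerate}
\end{theorem}

\begin{remark}
We have $-1\in W$ exactly when $G$ has no factor of type $A_k$ with $k\geq 2$, $D_{2k+1}$ or $E_6$. The evenness suggested in \cite{FGZ} thus holds for $\SO_{2k+1}$, $\SO_{4k}$, $G_2$, $F_4$, $E_7$ and $E_8$. It fails for $\SO_{4k+2}$ and $E_6$.
\end{remark}

\subsection{Final remark}

The statements about odd cohomology only depend on the homotopy types of the fixed loci. Let $Y$ be the cocharacter lattice of $T$ and $\mathcal{A}$ an abelian surface. The case $r=4$ of their proof shows that the compact symplectic orbifold $(\mathcal{A}\otimes Y)/W$ has no odd orbifold cohomology if and only if $-1\in W$.

\section{Preliminaries and notations}

For two series $f,g$ in $\Z[q^{\pm1}][[t]]$, we write $f\geq g$ if all the coefficients of $f-g$ are non-negative.

\subsection{Root systems and Weyl groups}\label{roots}

Let $Y$ be the cocharacter lattice of $T$ and put $V=Y\otimes\R$, so that $T=V_\C/Y$. We fix a $W$-invariant scalar product on $V$. Let $R\subseteq V$ be the system of coroots of $G$, regarded as a root system, and let $Q$ and $P$ be its root and weight lattices. Then $Q\subseteq Y\subseteq P$. We put
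$$\Omega\coloneqq P/Q,\qquad Z\coloneqq Y/Q\subseteq\Omega .$$
The group $W$ acts trivially on $\Omega$. For another root system $R'$ we write $W(R')$, $Q(R')$ and $P(R')$.

For $w\in W$, let $V^w$ be its fixed space and $V_w=(1-w)V$ the orthogonal complement. Let $\pr:V\to V_w$ be the orthogonal projection. We say that $w$ is \textit{elliptic} if $V^w=0$.

We will use the following standard facts, see \cite{Bourbaki}. The set $R_w\coloneqq R\cap V_w$ is a parabolic subsystem which spans $V_w$. The group $W(R_w)$ is the pointwise stabilizer of $V^w$, and it contains $w$ as an elliptic element. Since a basis of $R_w$ extends to a basis of $R$, we have
\begin{equation}\label{parabolic}
Q\cap V_w=Q(R_w),\qquad \pr(P)=P(R_w).
\end{equation}

\subsection{Invariants in exterior algebras}

Let $\Gamma$ be a finite group, $U$ a real representation of dimension $d$ and $M$ a complex representation. We put
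\begin{equation}\label{bracket}
[M,U]_\Gamma\coloneqq\sum_{i=0}^{2d}(-1)^i\dim\big(M\otimes\Lambda^i(U_\C\oplus U_\C)\big)^{\Gamma}\,q^{d-i},
\end{equation}
and we write $[U]_\Gamma$ when $M$ is the trivial line. This expression is additive in $M$ and multiplicative for direct products of groups. We also put
$$\delta\coloneqq q-2+q^{-1},\qquad \chi_d\coloneqq q^d+q^{d-2}+\dots+q^{-d}.$$

\begin{lemma}\label{basic}
\begin{enumerate}
\item If an element of $\Gamma$ acts as $1$ on $M$ and as $-1$ on $U$, the terms of eq.~(\ref{bracket}) with $i$ odd vanish. In particular $[M,U]_\Gamma\geq 0$.
\item If $U$ is a line with trivial action, then $[U]_\Gamma=\delta$.
\item If $\Gamma$ acts on $U$ as an irreducible reflection group, then $[U]_\Gamma=\chi_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two points are immediate. In the third, the representations $\Lambda^jU_\C$ are self-dual, and they are irreducible and pairwise distinct by a theorem of Steinberg \cite[Theorem 5.1.4]{GP}. So $\Lambda^jU_\C\otimes\Lambda^kU_\C$ has one invariant line if $j=k$ and none otherwise.
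\end{proof}

\subsection{Plethystic exponentials}

For integers $a_{i,j}$ with $j\geq 1$, finitely many of which are non-zero for each $j$, put
$$\Exp\Big(\sum_{i,j} a_{i,j}q^it^j\Big)\coloneqq\prod_{i,j}(1-q^it^j)^{-a_{i,j}} .$$

If $U=\R^m$ is the permutation representation of $S_m$, then $\Lambda(U_\C\oplus U_\C)=\Lambda(\C^2)^{\otimes m}$. Its $S_m$-invariants form the $m$-th graded symmetric power of $\Lambda(\C^2)$. Therefore
\begin{equation}\label{sym}
\sum_{m\geq0}[\R^m]_{S_m}t^m=\Exp(\delta t).
\end{equation}
If we keep only the even part of $\Lambda(\C^2)$ in each tensor factor, the series becomes $\Exp(\chi_1t)$. If we keep only the odd part, it becomes $\Exp(-2t)$.

Define Laurent polynomials $\mathcal{P}_N(q)$ by
\begin{equation}\label{KRdef}
1+\delta\sum_{N\geq1}\mathcal{P}_N(q)t^N=\Exp\Big(\delta\sum_{j\geq1}t^j\Big)=\prod_{j\geq1}\frac{(1-t^j)^2}{(1-qt^j)(1-q^{-1}t^j)} .
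\end{equation}

\begin{theorem}[Kassel--Reutenauer \cite{KR1}, \cite{KR2}]\label{KR}
For $0\leq i\leq N-1$, the coefficient of $q^{\pm i}$ in $\mathcal{P}_N$ is the number of divisors $e$ of $N$ such that
$$\tfrac12\big(i+\sqrt{2N+i^2}\big)<e\leq i+\sqrt{2N+i^2}.$$
The other coefficients vanish. In particular $\mathcal{P}_N\geq 0$.
\end{theorem}

\section{Fixed loci and sectors}\label{secsectors}

\subsection{Cohomology of the fixed loci}

The class of $x\in V_\C$ in $T$ is fixed by $w$ if and only if $(1-w)x\in Y$. As $1-w$ is invertible on $V_w$, the map $x\mapsto(1-w)x$ induces a $C(w)$-equivariant isomorphism
$$\pi_0(T^w)\cong A_w(Y)\coloneqq (Y\cap V_w)/(1-w)Y .$$

Let $S$ be the identity component of $T^w$, a torus of dimension $d=n-c(w)$. Translations by $S^r$ act trivially on cohomology, so there is an isomorphism of $C(w)$-modules
$$H_c^*((T^w)^r)\cong\C[A_w(Y)]^{\otimes r}\otimes H^*_c(S^r).$$
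Moreover $H_c^{2rd-i}(S^r)\cong\Lambda^i\big((V^w_\C)^{\oplus r}\big)$, and this space has Hodge type $(rd-i,rd-i)$. Put
$$h_{w,i}\coloneqq\dim\Big(\C[A_w(Y)]^{\otimes r}\otimes\Lambda^i\big((V^w_\C)^{\oplus r}\big)\Big)^{C(w)} .$$
We obtain
\begin{equation}\label{Hformula}
\Hst(X_r(G),q,t)=\sum_{[w]}\sum_{i\geq0}h_{w,i}\;q^{\,rn-rc(w)/2-i}\;t^{\,2rn-rc(w)-i}.
\end{equation}
For $r=2$ and $t=-1$, this reads
\begin{equation}\label{Eformula}
q^{-n}\Est(X_2(G),q)=\sum_{[w]}\big[\C[A_w(Y)]^{\otimes2},V^w\big]_{C(w)} .
\end{equation}

\subsection{Decomposition into sectors}

We separate the components of the fixed loci according to an element and a character of $\Omega$. This device is familiar from mirror symmetry for Langlands dual groups, see \cite{HT}.

For $w\in W$, consider the finite abelian group
$$\Ah_w\coloneqq(P\cap V_w)/(1-w)Q .$$
It comes with two homomorphisms
$$\Omega\xrightarrow{\ \partial_w\ }\Ah_w\xrightarrow{\ \pi_w\ }\Omega ,$$
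where $\partial_w(x)=(1-w)x$ and $\pi_w$ is induced by the inclusion $P\cap V_w\subseteq P$. Both are $C(w)$-equivariant, and $\pi_w\partial_w=0$. From the definitions,
\begin{equation}\label{subquotient}
A_w(Y)=\pi_w^{-1}(Z)/\partial_w(Z).
\end{equation}
By eq.~(\ref{parabolic}), the group
$$B_w\coloneqq\ker\pi_w/\partial_w(\Omega)=Q(R_w)/(1-w)P(R_w)$$
depends only on $R_w$ and $w$. Its order is
\begin{equation}\label{orderB}
|B_w|=\frac{\det(1-w\mid V_w)}{[P(R_w):Q(R_w)]} .
\end{equation}
In type $A$ the elliptic elements are the Coxeter elements. Hence $B_w=0$ if all the components of $R_w$ have type $A$.

Let $\Omega^\vee=\Hom(\Omega,\C^*)$. For $a=(z,\kappa)\in\Omega\times\Omega^\vee$, consider the $C(w)$-module
$$M_w(a)\coloneqq\{f:\pi_w^{-1}(z)\to\C\ \mid\ f(y+\partial_wx)=\kappa(x)f(y)\text{ for all }x\in\Omega,\ y\in\pi_w^{-1}(z)\}.$$
We denote by $0$ the neutral element of $\Omega\times\Omega^\vee$. Then $M_w(0)=\C[B_w]$. If $\pi_w$ and $\partial_w$ both vanish, then $M_w(a)=0$ for all $a\neq0$.

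\begin{definition}
The \textit{sector} of $R$ attached to $a,b\in\Omega\times\Omega^\vee$ is the Laurent polynomial
$$F_R(a,b)\coloneqq\sum_{[w]}\big[M_w(a)\otimes M_w(b),V^w\big]_{C(w)} .$$
\end{definition}

Let $R_1,\dots,R_s$ be the irreducible components of $R$. An element $a\in\Omega\times\Omega^\vee$ has corresponding components $a_1,\dots,a_s$. Let $Z^\perp\subseteq\Omega^\vee$ be the group of characters which are trivial on $Z$.

\begin{prop}\label{decomposition}
We have
$$\Est(X_2(G),q)=q^n\sum_{a,b\in Z\times Z^\perp}\ \prod_{j=1}^sF_{R_j}(a_j,b_j).$$
\end{prop}

\begin{proof}
By eq.~(\ref{subquotient}), the module $\C[A_w(Y)]$ consists of the $\partial_w(Z)$-invariant functions on $\pi_w^{-1}(Z)$. We decompose it according to the fibres of $\pi_w$ and to the action of $\Omega/Z$. This gives
$$\C[A_w(Y)]=\bigoplus_{a\in Z\times Z^\perp}M_w(a).$$
So the right hand side of eq.~(\ref{Eformula}) is the sum of the $F_R(a,b)$ over $a,b\in Z\times Z^\perp$.

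For $w=(w_1,\dots,w_s)$, the objects $C(w)$, $V^w$, $\Ah_w$, $\pi_w$ and $\partial_w$ are the products of those attached to the $w_j$. Thus $M_w(a)=\bigotimes_jM_{w_j}(a_j)$ and $F_R(a,b)=\prod_jF_{R_j}(a_j,b_j)$.
\end{proof}

\begin{example}
In type $A_1$ there are $16$ sectors. By Proposition \ref{typeA} below, one equals $q+1+q^{-1}$, nine equal $1$ and six vanish. For $G=\SO_4$, both $Z$ and $Z^\perp$ are diagonal, so
$$q^{-2}\Est(X_2(\SO_4),q)=(q+1+q^{-1})^2+9 .$$
This agrees with eq.~(\ref{Eformula}), in which the four elements of $W$ contribute $\chi_1^2$, $\chi_1$, $\chi_1$ and $10$.
\end{example}

\section{Reversals and vanishing of odd cohomology}\label{secreversals}

\subsection{Definition and statement}

\begin{definition}
A \textit{reversal} of $w\in W$ is an element of $C(w)$ which acts as $-1$ on $V^w$ and trivially on $\Ah_w$.
\end{definition}

A reversal acts trivially on every $M_w(a)$. By Lemma \ref{basic}(1), an element which has a reversal contributes non-negatively to every sector. The aim of this section is the following result.

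\begin{theorem}\label{reversal}
Let $R$ be irreducible and let $w\in W$.
\begin{enumerate}
\item If $-1\in W$, then $w$ has a reversal.
\item If $R$ has type $D_n$ with $n\geq5$ odd, or type $E_6$, then either $w$ has a reversal or $\pi_w$ and $\partial_w$ both vanish.
\end{enumerate}
\end{theorem}

An irreducible root system with $-1\in W$ either satisfies $|\Omega|\leq2$ or has type $D_n$ with $n$ even. Theorem \ref{reversal} therefore follows from Propositions \ref{small}, \ref{revD} and \ref{revE} below.

\subsection{Elliptic elements}

The symplectic form used at the end of the next proof is the one studied by Reeder \cite{Reeder} on the coinvariants of elliptic elements.

\begin{lemma}\label{elliptic}
Let $R'$ be a root system with root lattice $Q'$ and weight lattice $P'$, and let $w\in W(R')$ be elliptic. Put
$$Q^+\coloneqq Q'+2P',\qquad P^-\coloneqq\{x\in P'\mid 2x\in Q'\}.$$
There is an element $u\in W(R')$ which commutes with $w$ and acts as $-1$ on both groups
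$$Q'/(1-w)Q^+\qquad\text{and}\qquad P^-/(1-w)P' .$$
\end{lemma}

\begin{proof}
We may assume that $R'$ is irreducible. If $-1\in W(R')$, we take $u=-1$. If both groups are killed by $2$, we take $u=1$. Three types have to be examined.

\smallskip
\textit{Type $A_k$.} By eq.~(\ref{orderB}) we have $(1-w)P'=Q'$. The two groups are isomorphic to $P'/Q^+$ and $P^-/Q'$, so they are killed by $2$.

\smallskip
\textit{Type $D_k$ with $k$ odd.} Here $P'/Q'$ is cyclic of order $4$, and $Q^+=P^-=\Z^k$ in the standard coordinates. The signed permutation $w$ has only negative cycles, so $2\Z^k\subseteq(1-w)\Z^k$. Again both groups are killed by $2$.

\smallskip
\textit{Type $E_6$.} Here $Q^+=P'$ and $P^-=Q'$, so both groups equal $B=Q'/(1-w)P'$. By \cite{Carter} there are five elliptic classes, with characteristic polynomials
$$\Phi_3\Phi_{12},\qquad\Phi_9,\qquad\Phi_3\Phi_6^2,\qquad\Phi_2^2\Phi_3\Phi_6,\qquad\Phi_3^3 ,$$
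where $\Phi_j$ is the $j$-th cyclotomic polynomial. By eq.~(\ref{orderB}), the order of $B$ is $1,1,1,4,9$ respectively. In the fourth case $1+w+\dots+w^5=0$. As $w$ acts trivially on $B$, this group is killed by $6$, hence by $2$.

In the last case $1+w+w^2=0$, so $B\cong\F_3^2$ and $(1-w)(1-w^{-1})=3$. Normalize the roots to have square length $2$, and put
$$\omega(x,y)\coloneqq(x,(1-w)y)\bmod 3\qquad(x,y\in Q').$$
This form is alternating, since $(x,(1-w)x)=\frac32(x,x)$. A vector $x$ lies in its radical if and only if $(1-w^{-1})x\in3P'$, that is $x\in(1-w)P'$. So $\omega$ is a symplectic form on $B$.

For a root $\gamma$, the product of reflections $s_\gamma s_{w\gamma}$ rotates the plane spanned by $\gamma$ and $w\gamma$, and fixes its orthogonal complement. Since $w$ acts on this plane as a rotation, the two elements commute. From $(\gamma,w\gamma)=-1$ we get
$$s_\gamma s_{w\gamma}(x)=x-(x,\gamma)\gamma-(x,w\gamma)(\gamma+w\gamma).$$
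The class of this vector in $B$ is $x-\omega(x,\gamma)\gamma$. The roots generate $B$, so two of them form a basis. The two corresponding transvections generate $\SL_2(\F_3)$, which contains $-1$.
\end{proof}

\subsection{Weyl groups containing $-1$}

\begin{prop}\label{small}
If $-1\in W$ and $|\Omega|\leq2$, every $w\in W$ has a reversal.
\end{prop}

\begin{proof}
Apply Lemma \ref{elliptic} to $R'=R_w$. The resulting element $u$ fixes $V^w$ pointwise. Hence $v\coloneqq-u$ belongs to $C(w)$ and acts as $-1$ on $V^w$.

Since $2P\subseteq Q$, eq.~(\ref{parabolic}) gives $(1-w)Q^+\subseteq(1-w)Q$ and $P\cap V_w\subseteq P^-$. It follows that
$$\ker\pi_w=Q(R_w)/(1-w)Q$$
is a quotient of the first group of Lemma \ref{elliptic}, and that
$$\Ah_w/\partial_w(\Omega)=(P\cap V_w)/(1-w)P(R_w)$$
is a subgroup of the second one. So $v$ acts trivially on both.

Consequently the endomorphism $v-1$ of $\Ah_w$ comes from a homomorphism $\pi_w(\Ah_w)\to\partial_w(\Omega)$. If it vanishes, $v$ is a reversal. Otherwise both groups have order $2$ and $v-1=\partial_w\pi_w$. Now $w$ acts on $\Ah_w$ as $1-\partial_w\pi_w$, and $(\partial_w\pi_w)^2=0$. Therefore $vw$ is a reversal.
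\end{proof}

\subsection{Type $D$}\label{typeDsetup}

Let $R$ have type $D_n$ with $n\geq4$. We use the standard coordinates
$$Q=\Big\{x\in\Z^n\ \Big|\ \sum_jx_j\in2\Z\Big\},\qquad P=\Z^n\cup(\Z+\tfrac12)^n .$$
Let $\widetilde W$ be the group of all signed permutations, and let $\epsilon:\widetilde W\to\{\pm1\}$ be the product of the signs. Then $\widetilde W$ preserves $P$ and $Q$, and $W=\ker\epsilon$.

\begin{prop}\label{revD}
An element $w\in W$ has a reversal unless $n$ is odd and all the cycles of $w$ are positive. In the latter case $\Ah_w=0$.
\end{prop}

\begin{proof}
After conjugating in $\widetilde W$, we may assume that the positive cycles of $w$ involve no signs. Then $V^w$ has the basis $h_c=\sum_{j\in c}e_j$, where $c$ runs over the positive cycles. The space $V_w$ is defined by the equations $(x,h_c)=0$.

For any cycle $c$, let $\rho_c$ and $\sigma_c$ act on the coordinates in $c$ as $w$ and as $-1$ respectively, and trivially on the other coordinates. These elements of $\widetilde W$ commute with $w$.

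\smallskip
\textit{I Step: for a positive cycle $c$, the element $\sigma_c\rho_c$ acts trivially on $\Ah_w$.}

We may assume that $c=(1\,2\,\cdots\,m)$. Let $x\in P\cap V_w$, and let $x_c$ be its projection on the first $m$ coordinates. Define $y$ by $y_j=x_1+\dots+x_j$ for $j\leq m$ and $y_j=0$ for $j>m$. As $y_m=0$, we have $x_c=(1-w)y$. Hence
$$x-\sigma_c\rho_c(x)=(1+w)x_c=(1-w)(1+w)y .$$

If $x\in\Z^n$, then $y\in\Z^n$ and $(1+w)y\in Q$. If $x\in(\Z+\frac12)^n$, then $m$ is even and $y_j\in\Z+\frac j2$ for $j\leq m$. The vector $(1+w)y+\frac12h_c$ is then integral. The sum of its coordinates is $2\sum_jy_j+\frac m2\in2\Z+m$, so it lies in $Q$. Since $(1-w)h_c=0$, in both cases $x-\sigma_c\rho_c(x)\in(1-w)Q$.

\smallskip
\textit{II Step: correcting the sign.}

Let $v$ be the product of the $\sigma_c\rho_c$ over all positive cycles. It acts as $-1$ on $V^w$ and trivially on $\Ah_w$. If $\epsilon(v)=1$, it is a reversal.

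Suppose that $\epsilon(v)=-1$. The positive cycles have odd total length, so one of them, say $c$, has odd length. It follows that $P\cap V_w\subseteq\Z^n$ and $\Z^n=Q+\Z h_c$. Therefore
$$\Ah_w=(\Z^n\cap V_w)/(1-w)\Z^n .$$
Every $\rho_{c'}$ acts trivially on this group. If $w$ has a negative cycle $c'$, then $\epsilon(\rho_{c'})=-1$ and $v\rho_{c'}$ is a reversal. If not, $n$ is odd and $\Z^n\cap V_w=(1-w)\Z^n$.
\end{proof}

\subsection{Type $E_6$}

\begin{prop}\label{revE}
Let $R$ have type $E_6$. If $\pi_w\neq0$ or $\partial_w\neq0$, then $w$ has a reversal.
\end{prop}

\begin{proof}
We have $\pi_w=0$ if and only if $P\cap V_w=Q\cap V_w$, and $\partial_w=0$ if and only if $\pr(Q)=\pr(P)$. The lattices $P$ and $Q$ are dual to each other, so these conditions are equivalent. We may thus assume that $\pi_w\neq0$.

After conjugation, $R_w$ is spanned by simple roots $\alpha_j$ with $j\in J$, numbered as in \cite{Bourbaki}. The group $\Omega\cong\Z/3\Z$ is generated by the class of
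$$x=\tfrac13(2\alpha_1+\alpha_3+2\alpha_5+\alpha_6).$$
Hence $J\supseteq\{1,3,5,6\}$, and $P\cap V_w=Q(R_w)+\Z x$. If $R_w=R$, the identity is a reversal. Otherwise $w$ is a Coxeter element of a subsystem $A_5$, $2A_2$ or $2A_2+A_1$.

Write the roots $\alpha_1,\alpha_3,\alpha_4,\alpha_5,\alpha_6$ as $e_1-e_2,\dots,e_5-e_6$, so that
$$x=\tfrac13(2,-1,-1,2,-1,-1).$$
The highest root $\gamma$ is orthogonal to these five roots. The roots $\gamma$ and $\alpha_2$ span a subsystem $A_2$ orthogonal to $\alpha_1,\alpha_3,\alpha_5,\alpha_6$. Conjugating by its Weyl group, we can replace $\alpha_2$ by $\gamma$ in the case $2A_2+A_1$.

If $R_w=A_5$, the reflection $s_\gamma$ is a reversal. In the other two cases we may assume that $w=(123)(456)s_\gamma^{\eta}$ with $\eta\in\{0,1\}$. Put $\sigma=(14)(25)(36)$ and $v=\sigma s_\gamma^{1-\eta}$. Then $v$ commutes with $w$, acts as $-1$ on $V^w$ and agrees with $\sigma$ on $V_w$.

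Finally, $\sigma$ fixes $x$ and $\gamma$. For $i=1,\dots,6$ we have
$$(\sigma-1)(e_i-e_{w(i)})=(1-w)(e_{\sigma(i)}-e_i)\in(1-w)Q .$$
So $v$ acts trivially on a set of generators of $\Ah_w$.
\end{proof}

\subsection{Proof of Theorem \ref{mainB}}

Since $r$ is even, the exponent of $t$ in eq.~(\ref{Hformula}) has the parity of $i$.

Suppose that $-1\in W$. Then the Weyl group of each irreducible component contains $-1$. By Theorem \ref{reversal}(1), applied to each component, every $w\in W$ has a reversal. By eq.~(\ref{subquotient}), it acts trivially on $A_w(Y)$. Hence $h_{w,i}=0$ for $i$ odd, which proves the first part.

Suppose that $-1\notin W$. The opposition involution is then non-trivial, so some fundamental weight $\varpi$ of $R$ is not $W$-conjugate to $-\varpi$. Let $w$ be a Coxeter element of the stabilizer of $\varpi$. Then $V^w=\R\varpi$, and $C(w)$ acts trivially on this line. So $h_{w,1}\geq r$, and $\Hst$ involves an odd power of $t$.

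If $4$ divides $r$, the exponent of $q$ in eq.~(\ref{Hformula}) also has the parity of $i$. The negative terms obtained at $t=-1$ then cannot cancel against positive ones.

It remains to consider large $r$. If all $W$-invariant polynomials on $V$ were even, every vector would be conjugate to its opposite. Then $V$ would be the union of the subspaces $\ker(1+w)$, which forces $-1\in W$. So there is a non-zero invariant of some odd degree $D$.

Let $r>2D$. The representation $\Lambda^D(V_\C\otimes\C^r)$ contains $\mathrm{Sym}^DV_\C\otimes\Lambda^D\C^r$, so $h_{1,D}>0$. The classes $w\neq1$ only contribute powers of $q$ with exponent at most $rn-r/2$. The coefficient of $q^{rn-D}$ in $\Est(X_r(G),q)$ is therefore $-h_{1,D}<0$. \qed

\section{Positivity of the sectors}\label{secpositivity}

\subsection{Type $A$}

In type $A$, averaging a character over $C(w)$ cuts the exponential (\ref{KRdef}) down to a subgroup of cycle lengths. The same mechanism appears for generalized Kummer varieties in \cite{GS}, and for non-generic character stacks in \cite{Scognamiglio}.

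\begin{prop}\label{typeA}
Let $R$ have type $A_{N-1}$. For all $a,b$, there is an integer $m\geq1$ such that
$$F_R(a,b)=\begin{cases}\mathcal{P}_{N/m}&\text{if $m$ divides $N$,}\\0&\text{otherwise.}\end{cases}$$
In particular $F_R(a,b)\geq0$.
\end{prop}

\begin{proof}
Identify $V_\C/Q$ with the diagonal torus of $\SL_N$, and $\Omega$ with the centre $\mu_N$. The map $x\mapsto(1-w)x$ identifies $\Ah_w$ with the group of components of the set of diagonal matrices $\tau\in\SL_N$ such that $\tau\,w(\tau)^{-1}$ is central. In these terms $\pi_w(\tau)=\tau\,w(\tau)^{-1}$, and $\partial_w$ is induced by the inclusion of the centre.

\smallskip
\textit{I Step: the modules $M_w(a)$.}

Write $a=(\zeta,\kappa)$ with $\kappa(\xi)=\xi^k$. Let $\lambda_1,\dots,\lambda_\ell$ be the cycle lengths of $w$, and let $g$ be their greatest common divisor.

The fibre $\pi_w^{-1}(\zeta)$ is the set of components of the locus $\tau_{w(j)}=\zeta\tau_j$. It is empty unless $\zeta^{\lambda_i}=1$ for all $i$, which we now assume. Choose a base point in each cycle, and let $x_1,\dots,x_\ell$ be the corresponding entries of $\tau$. These entries determine $\tau$. The condition $\det\tau=1$ prescribes the value of $y^g$, where
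$$y=\prod_ix_i^{\lambda_i/g}.$$
The exponents $\lambda_i/g$ have no common factor. So the locus has $g$ components, distinguished by the value of $y$.

An element $\xi\in\mu_N$ multiplies $y$ by $\xi^{N/g}$. Hence $M_w(a)\neq0$ if and only if $N$ divides $k\lambda_i$ for all $i$. In this case $M_w(a)$ is the line spanned by
$$f=\prod_ix_i^{k\lambda_i/N}.$$

The group $C(w)$ is generated by the cycles $\rho_i$ of $w$ and by the exchanges of two cycles of equal length which respect the base points. The exchanges fix $f$, while $\rho_i$ multiplies it by $\zeta^{k\lambda_i/N}$.

\smallskip
\textit{II Step: summing over the conjugacy classes.}

Let $b$ correspond to $(\zeta',k')$. The integers $\lambda$ satisfying
$$\zeta^\lambda=\zeta'^{\,\lambda}=1,\qquad k\lambda,\ k'\lambda\in N\Z,\qquad\zeta^{k\lambda/N}\zeta'^{\,k'\lambda/N}=1$$
form a subgroup of $\Z$ which contains $N^2$. Denote it by $m\Z$.

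If all the $\lambda_i$ lie in $m\Z$, then $M_w(a)\otimes M_w(b)$ is the trivial line. Otherwise it is zero, or it is a line on which some $\rho_i$ acts non-trivially. As $\rho_i$ acts trivially on $V^w$, such a class contributes $0$.

Suppose that $w$ has $m_j$ cycles of length $j$. Then $C(w)$ acts on $V^w\oplus\R=\bigoplus_j\R^{m_j}$ through $\prod_jS_{m_j}$, so that
$$\delta\,[V^w]_{C(w)}=\prod_j[\R^{m_j}]_{S_{m_j}}.$$
By eq.~(\ref{sym}),
$$\delta\,F_R(a,b)=\Coeff_{t^N}\Exp\Big(\delta\sum_{j\geq1}t^{mj}\Big).$$
We conclude by eq.~(\ref{KRdef}) and Theorem \ref{KR}.
\end{proof}

\subsection{Type $D_n$ with $n$ odd}

\begin{prop}\label{typeD}
If $R$ has type $D_n$ with $n\geq5$ odd, then $F_R(0,0)\geq0$.
\end{prop}

\begin{proof}
Let $p(k)$ be the number of partitions of $k$, with $p(k)=0$ for $k<0$. Let $p_e(k)$ be the number of those having an even number of parts. We introduce the series
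$$X=\chi_1\sum_{j\geq1}t^{2j},\qquad\mathcal{E}=\Exp(X),\qquad\mathcal{N}=\sum_{k\geq0}p_e(k)t^k,$$
$$\mathcal{O}_+=\prod_{j\text{ odd}}\frac1{(1-qt^j)(1-q^{-1}t^j)},\qquad\mathcal{O}_-=\prod_{j\text{ odd}}(1-t^j)^2 .$$
Let $\mathcal{H}$ be the part of $\mathcal{O}_+\mathcal{N}+\mathcal{O}_-$ of odd degree in $t$.

\smallskip
\textit{I Step: we have $F_R(0,0)\geq\Coeff_{t^n}(\mathcal{E}\mathcal{H})$.}

We use the notations of \S\ref{typeDsetup}. Since $n$ is odd, the conjugacy classes of $W$ correspond to the pairs of partitions $(\lambda,\mu)$ of total size $n$ such that $\mu$ has an even number of parts. Here $\lambda$ and $\mu$ record the positive and the negative cycles.

Let $\widetilde C$ be the centralizer of $w$ in $\widetilde W$. Its image in $\GL(V^w)$ is generated by the sign changes of the vectors $h_c$ and by the permutations of cycles of equal length. The algebra $\Lambda(V^w_\C\oplus V^w_\C)$ is a tensor product of copies of $\Lambda(\C^2)$, one for each positive cycle. Invariance under the sign changes selects the even part of each copy. So, for fixed $\mu$,
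\begin{equation}\label{Dsum}
\sum_{|\lambda|=n-|\mu|}[V^w]_{\widetilde C}=\Coeff_{t^{n-|\mu|}}(\mathcal{E}\mathcal{O}_+).
\end{equation}

If $\mu\neq\varnothing$, then $w$ has a reversal by Proposition \ref{revD}, so only even $i$ occur in its contribution to $F_R(0,0)$. The module $M_w(0)^{\otimes2}$ contains the trivial line, and $C(w)\subseteq\widetilde C$. This contribution is therefore at least $[V^w]_{\widetilde C}$.

If $\mu=\varnothing$, then $M_w(0)$ is the trivial line, and $C(w)$ is the kernel of the non-trivial character $\epsilon$ of $\widetilde C$. The $C(w)$-invariants are the sum of the $\widetilde C$-invariants and of the $\epsilon$-isotypic part. The character $\epsilon$ is trivial on permutations, and $\epsilon(\sigma_c)=(-1)^{|c|}$. So the $\epsilon$-isotypic part uses the even part of $\Lambda(\C^2)$ for cycles of even length and the odd part for cycles of odd length. Summed over $\lambda$, it contributes $\Coeff_{t^n}(\mathcal{E}\mathcal{O}_-)$.

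Adding this to the sum of eq.~(\ref{Dsum}) over all $\mu$, we get
$$F_R(0,0)\geq\Coeff_{t^n}\big(\mathcal{E}(\mathcal{O}_+\mathcal{N}+\mathcal{O}_-)\big).$$
The claim follows because $\mathcal{E}$ is even in $t$.

\smallskip
\textit{II Step: we have $\mathcal{H}\geq\chi_1t+2tX-2t-t^3$.}

The series $\mathcal{O}_-$ does not involve $q$, and $\mathcal{O}_+\mathcal{N}\geq\mathcal{O}_+\geq0$. The coefficient of $qt$ in $\mathcal{O}_+$ is $1$. For $j\geq1$, the coefficient of $qt^{2j+1}$ is at least $2$: this monomial occurs in a single factor, and also as $(qt)^{j+1}(q^{-1}t)^j$. By the symmetry $q\mapsto q^{-1}$, the inequality holds for all non-zero powers of $q$.

We turn to the coefficient of $q^0$. Put $\Pi=\sum_mp(m)t^{2m}$. Euler's expansion \cite[Chapter 2]{Andrews} gives
$$\Coeff_{q^0}\mathcal{O}_+=\sum_{j\geq0}\frac{t^{2j}}{\big((1-t^2)\cdots(1-t^{2j})\big)^2}\ \geq\ \sum_{j\geq0}\frac{t^{2j}}{(1-t^2)\cdots(1-t^{2j})}=\Pi .$$
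The Jacobi triple product gives $\mathcal{O}_-=\Pi\sum_{j\in\Z}(-1)^jt^{j^2}$. We have $p_e(3)=1$, $p_e(5)=3$ and $p_e(k)\geq2$ for $k\geq7$. Therefore
$$\Coeff_{q^0}\mathcal{H}\ \geq\ \Pi\Big(\sum_{k\text{ odd}}p_e(k)t^k-2\sum_{j>0\text{ odd}}t^{j^2}\Big)\ \geq\ \Pi\,(-2t+t^3+3t^5+t^7).$$
The coefficient of $t^{2m+1}$ in the last series is
\begin{equation}\label{partitions}
-2p(m)+p(m-1)+3p(m-2)+p(m-3).
\end{equation}
It equals $-2$ for $m=0$ and $-1$ for $m=1$.

For $m\geq1$ we have $p(m)\leq p(m-1)+p(m-2)$. Indeed, $p(m-1)$ partitions of $m$ have a part equal to $1$. The others inject into the partitions of $m-2$, by replacing a smallest part $s$ with $s-2$ parts equal to $1$. Using this bound twice, for $m\geq2$ we find
$$2p(m)\leq2p(m-1)+2p(m-2)\leq p(m-1)+3p(m-2)+p(m-3).$$
So the number (\ref{partitions}) is non-negative for $m\geq2$, as required.

\smallskip
\textit{III Step: absorbing the two negative terms.}

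Since $\mathcal{E}\geq0$, the previous step gives
$$\mathcal{E}\mathcal{H}\geq(\chi_1t-t^3)\mathcal{E}+2t(X-1)\mathcal{E}.$$
The series $\mathcal{E}$ is the sum, over all finite multisets of monomials of $X$, of their products. Every non-empty multiset is obtained by adding one monomial to another multiset, so $X\mathcal{E}\geq\mathcal{E}-1$. We also have $\mathcal{E}\geq q^{-1}t^2\mathcal{E}$, and so $\chi_1t\,\mathcal{E}\geq qt\,\mathcal{E}\geq t^3\mathcal{E}$.

It follows that $\mathcal{E}\mathcal{H}\geq-2t$. As $n>1$, the first step completes the proof.
\end{proof}

\subsection{Type $E_6$}

\begin{prop}\label{typeE}
If $R$ has type $E_6$, then $F_R(0,0)\geq0$.
\end{prop}

\begin{proof}
We group the conjugacy classes of $W$ according to the type of $R_w$. Let $N_w$ be the image in $\GL(V^w)$ of the stabilizer of $V^w$ in $W$.

For each parabolic subsystem of $E_6$, the elliptic classes of its Weyl group have distinct characteristic polynomials. The stabilizer of $V^w$ therefore preserves the $W(R_w)$-conjugacy class of $w$. It follows that $C(w)$ maps onto $N_w$. The kernel $K_w$ of this map is the centralizer of $w$ in $W(R_w)$.

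If all the components of $R_w$ have type $A$, there is one elliptic class and $B_w=0$. Its contribution is $[V^w]_{N_w}$.

If $R_w$ has type $D_4$ or $D_5$, there are three elliptic classes. Their negative cycle types are
$$(3,1),\ (2,2),\ (1,1,1,1)\qquad\text{and}\qquad(4,1),\ (3,2),\ (2,1,1,1)$$
respectively. When there are two cycles, $B_w=0$ by eq.~(\ref{orderB}). When there are four, summing the coordinates over each cycle identifies $B_w$ with the group of vectors of even weight in $\F_2^4$, modulo $(1,1,1,1)$. The permutations of three cycles of length $1$ lie in $K_w$, and they induce the whole group $\GL(B_w)\cong S_3$. This group has $5$ orbits on $B_w^2$. So the $K_w$-invariants of $M_w(0)^{\otimes2}$ form a trivial $N_w$-module of dimension $5$. The three classes together contribute $7[V^w]_{N_w}$.

The five elliptic classes of $E_6$ contribute an integer $e\geq5$.

The groups $N_w$ were determined by Howlett \cite{Howlett}, and they are listed below. Except in the row $A_2$, the group $N_w$ acts on $V^w$ as a reflection group of the type shown. It fixes a line when its rank is smaller than $\dim V^w$.

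\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|c|l}
$R_w$ & $\dim V^w$ & $N_w$ & contribution of each type\\ \hline
$\varnothing$ & $6$ & $E_6$ & $\chi_6$\\
$A_1$ & $5$ & $A_5$ & $\chi_5$\\
$2A_1$ & $4$ & $B_3$ & $\delta\chi_3$\\
$A_2$ & $4$ & $S_3\wr S_2$ & $\chi_4+1$\\
$3A_1$ & $3$ & $A_2+A_1$ & $\chi_2\chi_1$\\
$A_2+A_1$,\ \ $A_3$ & $3$ & $A_2$,\ \ $B_2$ & $\delta\chi_2$\\
$A_2+2A_1$,\ \ $A_3+A_1$,\ \ $A_4$ & $2$ & $A_1$ & $\delta\chi_1$\\
$2A_2$ & $2$ & $G_2$ & $\chi_2$\\
$D_4$ & $2$ & $A_2$ & $7\chi_2$\\
$2A_2+A_1$,\ \ $A_5$ & $1$ & $A_1$ & $\chi_1$\\
$A_4+A_1$ & $1$ & trivial & $\delta$\\
$D_5$ & $1$ & trivial & $7\delta$\\
$E_6$ & $0$ & trivial & $e$
\end{tabular}
\end{center}

The last column follows from Lemma \ref{basic}. In the row $A_2$, the space $V^w$ is the sum of two reflection planes of $S_3$, which are exchanged by $N_w$. The invariants form the symmetric square of an even space with character $\chi_2$, and this gives $\chi_4+1$.

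We add up the $17$ types, using $\delta=\chi_1-2$ and $\chi_1\chi_d=\chi_{d+1}+\chi_{d-1}$. The result is
$$F_R(0,0)=\chi_6+\chi_5+2\chi_4+\chi_3+8\chi_2+7\chi_1+e-12 .$$
Its constant coefficient is $1+2+8+e-12=e-1>0$. The other coefficients are visibly non-negative.
\end{proof}

\subsection{Proof of Theorem \ref{mainA}}

\begin{theorem}\label{sectors}
For every irreducible root system $R$ and all $a,b\in\Omega\times\Omega^\vee$, we have $F_R(a,b)\geq0$.
\end{theorem}

\begin{proof}
If $-1\in W$, this follows from Theorem \ref{reversal}(1) and Lemma \ref{basic}(1). In type $A$ it is Proposition \ref{typeA}.

The remaining types are $D_n$ with $n\geq5$ odd, and $E_6$. The sector $F_R(0,0)$ is non-negative by Propositions \ref{typeD} and \ref{typeE}. Let $(a,b)\neq(0,0)$. If $M_w(a)\otimes M_w(b)\neq0$, then $\pi_w$ and $\partial_w$ do not both vanish. By Theorem \ref{reversal}(2), the element $w$ has a reversal, so its contribution is non-negative.
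\end{proof}

By Proposition \ref{decomposition}, the Laurent polynomial $q^{-n}\Est(X_2(G),q)$ is a sum of products of sectors of irreducible root systems. Theorem \ref{sectors} therefore implies Theorem \ref{mainA}. \qed

\end{document}
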